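\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{te}{Theorem}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newenvironment{pf}{\par\noindent{\it Proof}: }{\hfill$\Box$\par\medskip}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\tPsi}{\widetilde{\Psi}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\qb}[2]{\binom{#1}{#2}_{\!q}}

\title{\bf On $q$-deformed $\gl_{\ell+1}$-Whittaker functions\\
and Demazure characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\renewcommand{\abstractname}{}

\begin{abstract}
\noindent{\bf Abstract}. We give a short proof of the theorem of Gerasimov,
Lebedev and Oblezin that normalized $q$-deformed $\gl_{\ell+1}$-Whittaker
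functions are level one Demazure characters of $\widehat{\gl}_{\ell+1}$.
A single vertex operator produces both sides. Its commutation relations give
the sum over Gelfand--Zetlin patterns, and a degree bound turns its components
into Demazure operators. The only result taken from representation theory is
the Demazure character formula. The identification with Macdonald polynomials
at $t=0$ is not used, and is recovered from the same computation.
\end{abstract}

\section*{Introduction}

In \cite{GLO1} Gerasimov, Lebedev and Oblezin wrote the $q$-deformed
$\gl_{\ell+1}$-Whittaker function as a finite sum over Gelfand--Zetlin
patterns. The main result of their paper \cite{GLO3} (Theorem 3.2 there) says
that this sum, suitably normalized, is the character of a Demazure module of
$\widehat{\gl}_{\ell+1}$. In this note we prove that theorem directly, for all
ranks and all dominant integral weights (see Theorem \ref{main}). The exponent
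of the scalar power of $q$ is printed in \cite{GLO3} with the wrong sign. We
state the corrected formula, and the Example in Section 3 shows that the
correction is needed.

The earlier proofs known to us pass through a third object with a substantial
theory of its own. In \cite{GLO3} the $q$-Toda equations are used to identify
the sum with the Macdonald polynomial $P_\lambda(z;q,0)$, and then Sanderson's
theorem \cite{San} is quoted. The first step can be replaced by Macdonald's
tableau formula \cite[VI, (7.13$'$)]{Mac}, which rests on the Pieri rules and
duality. The second step rests on nonsymmetric Macdonald polynomials and the
recursion of Knop and Sahi \cite{Kn}, \cite{Sa} (see also \cite{I}). Another
route goes through perfect crystals and Kostka--Foulkes polynomials
\cite{KMOTU}. Chari and Loktev \cite{CL} obtained an equivalent character
formula before \cite{GLO3}, by constructing bases of Weyl modules and comparing
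with the known dimensions of Demazure modules.

Our proof needs none of these theories. We apply the components $B_r$ of a
vertex operator to the constant $1$ and evaluate the result in two ways. Adding
a variable $x$ replaces $B_r$ by $B_r+xB_{r-1}$. The two summands $q$-commute,
so the $q$-binomial theorem yields the Gelfand--Zetlin sum with no reordering or
cancellation. On the other hand, on the functions that occur, $B_r$ acts as a
$q$-shift followed by Weyl symmetrization, because the error terms are symmetric
multiples of $z_{\ell+1},\ldots,z_{\ell+1}^{\,r}$ with $r\leq\ell$, and
symmetrization kills these. The resulting recursion is that of Demazure
characters.

The operators involved are known. Up to the standard involution of symmetric
functions, $B_r$ is Garsia's version \cite{G} of Jing's Hall--Littlewood operator
\cite{J}. Lemma \ref{comm} and Theorem \ref{mac} belong to its classical theory
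(see also \cite{SZ} and \cite[III.5]{Mac}), and we include their proofs. Tableau
formulas for Hall--Littlewood functions were derived from raising operators in
\cite{T}, and the $q$-binomial theorem is applied to the Gelfand--Zetlin sum, in
a quantum torus, in \cite[Section 4]{GLO3}. The difference operators in
\eqref{col} are, up to normalization, the limits of the Kirillov--Noumi operators
\cite{KN} studied by Di Francesco and Kedem \cite{DK}. The use of the rotation of
the Dynkin diagram in Section 3 follows \cite{San}. Blasiak, Morse and Pun
\cite{BMP} express a much wider class of raising operator series through this
rotation and Demazure operators. What we add is the direct passage between the
two sides of the theorem, and in particular the argument of Lemma \ref{degree}
and Proposition \ref{sym}, which we have not seen elsewhere.

The plan is as follows. Section 1 contains two lemmas on the vertex operator.
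In Section 2 they give two recursions for the Whittaker function. Section 3
matches the second recursion with Demazure characters and completes the proof.
In Section 4, which the main theorem does not require, we recover the relation
with Macdonald polynomials.

\section{Vertex operators}

Let $q$ be an indeterminate and let $\Lambda=\mathbb{Q}(q)[p_1,p_2,\ldots]$ be
the ring of symmetric functions. For $f\in\Lambda$ we write $f(z_1,\ldots,z_n)$
for its image under $p_k\mapsto z_1^k+\cdots+z_n^k$. The elementary symmetric
functions are given by
\[
E(v)=\sum_{k\geq0}e_kv^k=\exp\Big(-\sum_{k\geq1}\frac{(-v)^k}{k}\,p_k\Big),
\]
and $e_k=0$ for $k<0$. All operators below are linear over the auxiliary
variables $x,u,v$.

Let $S(x)$ be the substitution $p_k\mapsto p_k+x^k$. It adds one variable:
\[
(S(x)f)(z_1,\ldots,z_{n-1})=f(z_1,\ldots,z_{n-1},x).
\]
Such substitutions are invertible and commute with each other.

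\begin{de} Define operators $U_k$ and $B_r$ on $\Lambda$ by
\[
U(x)=\sum_{k\geq0}U_kx^k=S(x)^{-1}S(qx),\qquad
B(v)=\sum_{r\in\ZZ}B_rv^r=E(v)\,U(-1/v)^{-1}.
\]
For $r\geq0$ let $\Lambda_r$ be the space of $f\in\Lambda$ such that $U_kf=0$
for all $k>r$.
\end{de}

We have $1\in\Lambda_0\subset\Lambda_1\subset\cdots$. Each $\Lambda_r$ is
preserved by the coefficients of $S(x)$, since they commute with the $U_k$.
As $U(x)^{-1}f$ is a polynomial in $x$ with constant term $f$, we have a finite
expansion
\begin{equation}\label{lead}
B_rf=e_rf+\sum_{k>r}e_kf_k,\qquad f_k\in\Lambda.
\end{equation}
Hence
\begin{equation}\label{edge}
(B_nf)(z_1,\ldots,z_n)=z_1\cdots z_n\,f(z_1,\ldots,z_n),\qquad
(B_nf)(z_1,\ldots,z_{n-1})=0.
\end{equation}
Note also that $B_0\cdot1=1$.

\begin{lem}\label{comm} For all $r\in\ZZ$,
\[
S(x)B_r=(B_r+xB_{r-1})S(x),\qquad B_{r-1}B_r=qB_rB_{r-1}.
\]
\end{lem}

\begin{pf}
The substitution $S(x)$ multiplies $E(v)$ by $1+vx$. Therefore
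\begin{equation}\label{exch}
S(x)B(v)=(1+vx)B(v)S(x),\qquad
U(x)B(v)=\frac{1+qvx}{1+vx}\,B(v)U(x),
\end{equation}
where fractions are expanded in powers of $v$. This gives the first relation.
For the same reason
\[
B(u)B(v)=\frac{1-v/u}{1-qv/u}\,E(u)E(v)\,U(-1/u)^{-1}U(-1/v)^{-1}.
\]
Thus $(u-qv)B(u)B(v)$ is antisymmetric in $u,v$. Its coefficient of $u^rv^r$,
which is $B_{r-1}B_r-qB_rB_{r-1}$, must vanish.
\end{pf}

The following degree bound is the key step.

\begin{lem}\label{degree} Let $f\in\Lambda_r$ and put
$R(x)=\sum_dR_dx^d=S(x)^{-1}B_rS(qx)f$. Then
\[
R_0=B_rf,\qquad R_r=(-1)^rf,\qquad R_d=0\quad\text{for }d>r.
\]
Moreover, $B_rf\in\Lambda_r$.
\end{lem}

\begin{pf}
By \eqref{exch}, $R(x)$ is the coefficient of $v^r$ in $(1+vx)^{-1}B(v)U(x)f$.
Thus
\[
R_d=(-1)^d\sum_{k=0}^{d}(-1)^kB_{r-d+k}U_kf.
\]
In particular $R_0=B_rf$. If $d\geq r$, the sum may be extended over all
$k\geq0$, because $f\in\Lambda_r$. It is then the coefficient of $v^{r-d}$ in
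$B(v)U(-1/v)f=E(v)f$. So $R_d=(-1)^de_{r-d}f$ for $d\geq r$, as claimed.
Finally, since $\frac{1+qvx}{1+vx}=q+\frac{1-q}{1+vx}$, the second relation in
\eqref{exch} gives
\begin{equation}\label{UB}
U(x)B_rf=qB_rU(x)f+(1-q)R(x),
\end{equation}
and the right side has degree at most $r$ in $x$.
\end{pf}

For a partition $\lambda$ with at most $n$ nonzero parts set
\[
F_\lambda=B_n^{\lambda_n}B_{n-1}^{\lambda_{n-1}-\lambda_n}\cdots
B_1^{\lambda_1-\lambda_2}\cdot1 .
\]
This does not depend on $n$. Write $1^r=(1,\ldots,1,0,\ldots,0)$, with $r$ ones.
The definition and Lemma \ref{degree} show that
\begin{equation}\label{F}
F_{\lambda+1^r}=B_rF_\lambda,\qquad F_\lambda\in\Lambda_r
\qquad\text{if $\lambda$ has at most $r$ nonzero parts.}
\end{equation}

\section{$q$-deformed $\gl_{\ell+1}$-Whittaker function}

From now on $n=\ell+1$ and $z=(z_1,\ldots,z_n)$. We write $|\mu|$ for the sum of
the entries of a vector $\mu$, and
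\[
(m)_q!=(1-q)\cdots(1-q^m),\qquad \qb{m}{a}=\frac{(m)_q!}{(a)_q!\,(m-a)_q!}.
\]
Let $\lambda\in\ZZ^n$ be dominant, that is, $\lambda_1\geq\cdots\geq\lambda_n$.
For $\mu\in\ZZ^{n-1}$ write $\mu\prec\lambda$ if
$\lambda_i\geq\mu_i\geq\lambda_{i+1}$ for all $i<n$. A Gelfand--Zetlin pattern
is a chain $\lambda^{(1)}\prec\cdots\prec\lambda^{(n)}=\lambda$ with
$\lambda^{(k)}\in\ZZ^k$. We put $|\lambda^{(0)}|=0$.

\begin{de} The normalized $q$-deformed $\gl_{\ell+1}$-Whittaker function is
\begin{equation}\label{GZ}
\tPsi_\lambda(z)=\sum_{\lambda^{(1)}\prec\cdots\prec\lambda^{(n)}=\lambda}\;
\prod_{k=1}^{n}z_k^{|\lambda^{(k)}|-|\lambda^{(k-1)}|}\;
\prod_{k=2}^{n}\prod_{i=1}^{k-1}
\qb{\lambda^{(k)}_i-\lambda^{(k)}_{i+1}}{\lambda^{(k)}_i-\lambda^{(k-1)}_i}.
\end{equation}
\end{de}

Writing out the binomial coefficients, one sees that this is the sum in
\cite[Theorem 2.1]{GLO3}, with $p_{k,i}=\lambda^{(k)}_i$, multiplied by
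$\prod_{i<n}(\lambda_i-\lambda_{i+1})_q!$. So it is the function denoted there by
$\tPsi^{\gl_{\ell+1}}_z(\underline{p}_{\ell+1})$. Adding $1$ to every entry of a
pattern shows that
\begin{equation}\label{det}
\tPsi_{\lambda+1^n}(z)=z_1\cdots z_n\,\tPsi_\lambda(z).
\end{equation}

\subsection{First recursion: adding a variable}

\begin{prop}\label{branch} For every partition $\lambda$ with at most $n$
nonzero parts, $\tPsi_\lambda(z)=F_\lambda(z)$.
\end{prop}

\begin{pf}
For $n=1$ this follows from \eqref{edge}. Let $n>1$ and put $\lambda_{n+1}=0$.
The first relation of Lemma \ref{comm} gives
\[
S(x)F_\lambda=(B_n+xB_{n-1})^{\lambda_n-\lambda_{n+1}}\cdots
(B_1+xB_0)^{\lambda_1-\lambda_2}\cdot1.
\]
Recall the $q$-binomial theorem: if $YX=qXY$, then
$(X+Y)^m=\sum_a\qb{m}{a}X^{m-a}Y^a$. By the second relation of Lemma \ref{comm}
it applies to each factor:
\[
(B_r+xB_{r-1})^{\lambda_r-\lambda_{r+1}}=
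\sum_{\mu_r=\lambda_{r+1}}^{\lambda_r}x^{\lambda_r-\mu_r}
\qb{\lambda_r-\lambda_{r+1}}{\lambda_r-\mu_r}
B_r^{\mu_r-\lambda_{r+1}}B_{r-1}^{\lambda_r-\mu_r}.
\]
In the product of these sums the operators already stand in decreasing order of
their indices. Since $B_0\cdot1=1$, the operator monomial indexed by
$\mu=(\mu_1,\ldots,\mu_n)$ sends $1$ to $F_\mu$. Now evaluate at
$z_1,\ldots,z_{n-1}$ and set $x=z_n$. The terms with $\mu_n>0$ vanish by
\eqref{edge}, and we are left with
\[
F_\lambda(z_1,\ldots,z_n)=\sum_{\mu\prec\lambda}z_n^{|\lambda|-|\mu|}
\prod_{r=1}^{n-1}\qb{\lambda_r-\lambda_{r+1}}{\lambda_r-\mu_r}\,
F_\mu(z_1,\ldots,z_{n-1}).
\]
Iterating this relation gives \eqref{GZ}.
\end{pf}

\subsection{Second recursion: adding a column}

Let $s_i$ interchange $z_i$ and $z_{i+1}$, $1\leq i<n$. The Demazure operators
and the Weyl symmetrizer of $\gl_n$ act on Laurent polynomials by
\begin{equation}\label{Dfin}
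\CD_ig=\frac{z_i\,g-z_{i+1}\,s_ig}{z_i-z_{i+1}},\qquad
\CD^{(n)}g=\frac{\sum_{\sigma\in\mathfrak{S}_n}\operatorname{sgn}(\sigma)\,
\sigma\big(z_1^{n-1}z_2^{n-2}\cdots z_{n-1}\,g\big)}{\prod_{i<j}(z_i-z_j)}.
\end{equation}
The image of $\CD_i$ is $s_i$-invariant. The operator $\CD^{(n)}$ is a projection
onto symmetric Laurent polynomials and is linear over them. It is standard
\cite{De} that $\CD_i^2=\CD_i$ and that $\CD^{(n)}$ is the product of the $\CD_i$
along any reduced word for the longest permutation. Such a word can end in any
letter, so
\begin{equation}\label{absorb}
\CD^{(n)}\CD_i=\CD^{(n)},\qquad \CD^{(n)}\CD^{(n-1)}=\CD^{(n)}.
\end{equation}
We also have
\begin{equation}\label{kill}
\CD^{(n)}z_n^d=0\qquad\text{for }0<d<n,
\end{equation}
because the monomial being antisymmetrized has two equal exponents.

\begin{prop}\label{sym} If $1\leq r\leq n$ and $f\in\Lambda_r$, then
\[
(B_rf)(z)=\CD^{(n)}\big[z_1\cdots z_r\,f(z_1,\ldots,z_r,qz_{r+1},\ldots,qz_n)\big].
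\]
\end{prop}

\begin{pf}
We use induction on $n$. The case $n=r$ is \eqref{edge}. Let $n>r$ and denote
the expression in brackets by $g$. The coefficients of $S(qx)f$ lie in
$\Lambda_r$, so the induction hypothesis applies to them. Setting $x=z_n$ and
using $B_rS(qx)f=S(x)R(x)$ with $R(x)$ as in Lemma \ref{degree}, we get
\[
\CD^{(n-1)}g=\big(B_rS(qx)f\big)(z_1,\ldots,z_{n-1})\Big|_{x=z_n}
=\sum_{d=0}^{r}z_n^d\,R_d(z_1,\ldots,z_n).
\]
Apply $\CD^{(n)}$. By \eqref{absorb} the left side becomes $\CD^{(n)}g$. The
$R_d(z)$ are symmetric and $r<n$, so by \eqref{kill} the right side becomes
$R_0(z)=(B_rf)(z)$.
\end{pf}

Together with \eqref{F}, the two propositions give the following.

\begin{cor} If $1\leq r\leq n$ and $\lambda$ is a partition with at most $r$
nonzero parts, then
\begin{equation}\label{col}
\tPsi_{\lambda+1^r}(z)=\CD^{(n)}\big[z_1\cdots z_r\,
\tPsi_\lambda(z_1,\ldots,z_r,qz_{r+1},\ldots,qz_n)\big].
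\end{equation}
\end{cor}

\section{$q$-Whittaker functions as affine Demazure characters}

It remains to see that Demazure characters obey \eqref{col}. We use the
conventions of \cite{GLO3}. Let $n\geq2$. The weights of $\widehat{\gl}_n$ that
we need lie in the lattice with basis
$\epsilon_1,\ldots,\epsilon_n,\delta,\omega_0$. The nonzero scalar products of
basis vectors are $(\epsilon_i,\epsilon_i)=(\delta,\omega_0)=1$. The component of
a weight in $\ZZ^n=\bigoplus\ZZ\epsilon_i$ is called its finite part. The simple
roots are
\[
\alpha_0=\delta-\epsilon_1+\epsilon_n,\qquad
\alpha_i=\epsilon_i-\epsilon_{i+1}\quad(1\leq i<n),
\]
and the reflections $s_i\nu=\nu-(\nu,\alpha_i)\alpha_i$ generate the Weyl
group $W$.

Let $\omega$ be a dominant weight and $w\in W$. In the irreducible module of
highest weight $\omega$, a nonzero vector of weight $w\omega$ generates a module
$V_w(\omega)$ over the Borel subalgebra. This is the Demazure module; it depends
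only on $w\omega$. The Demazure character formula \cite{De}, \cite{Ku}, \cite{M}
states that for a reduced decomposition $w=s_{i_1}\cdots s_{i_m}$
\begin{equation}\label{DCF}
\ch V_w(\omega)=\CD_{i_1}\cdots\CD_{i_m}e^{\omega},\qquad
\CD_ie^\nu=\frac{e^\nu-e^{s_i\nu-\alpha_i}}{1-e^{-\alpha_i}}.
\end{equation}
Characters are specialized by the ring homomorphism
\[
\pi(e^{\epsilon_i})=z_i,\qquad \pi(e^{\delta})=q,\qquad \pi(e^{\omega_0})=1,
\]
under which $\CD_1,\ldots,\CD_{n-1}$ become the operators in \eqref{Dfin}.

For $\mu\in\ZZ^n$ put
\[
N(\mu)=\tfrac12\big((\mu,\mu)-|\mu|\big),\qquad
\widehat\mu=\omega_0+\mu-N(\mu)\delta .
\]
Then $s_i\widehat\mu=\widehat{s_i\mu}$, where $s_1,\ldots,s_{n-1}$ act on
$\ZZ^n$ by transpositions and
$s_0\mu=(\mu_n+1,\mu_2,\ldots,\mu_{n-1},\mu_1-1)$. This action contains the
translation by $\epsilon_1-\epsilon_n$ and all its conjugates, so its orbits are
the level sets of $|\mu|$. Each orbit therefore contains exactly one vector
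\[
\kappa=k\cdot1^n+1^i,\qquad k\in\ZZ,\quad 0\leq i<n,
\]
and $\widehat\kappa$ is dominant. Given $\mu$, write
$\widehat\mu=w\widehat\kappa$ and define
\[
\chi_\mu(z)=q^{N(\mu)}\,\pi\big(\ch V_w(\widehat\kappa)\big).
\]
This Laurent polynomial is homogeneous of degree $|\mu|$ in $z$, and $\chi_0=1$.
Denote by $\mu^-$ the weakly increasing rearrangement of $\mu$.

\begin{lem}\label{dem} For every $\mu\in\ZZ^n$,
\begin{align}
\CD^{(n)}\chi_\mu&=\chi_{\mu^-},\label{sort}\\
\chi_{(\mu_n+1,\mu_1,\ldots,\mu_{n-1})}(z)&=
q^{\mu_n}z_1\,\chi_\mu(z_2,\ldots,z_n,q^{-1}z_1).\label{rot}
\end{align}
\end{lem}

\begin{pf}
Let $\widehat\mu=w\widehat\kappa$ and suppose that $\mu_i\geq\mu_{i+1}$. We may
assume that $s_iw$ is longer than $w$. Indeed, if $\mu_i>\mu_{i+1}$, then
$(\widehat\kappa,w^{-1}\alpha_i)>0$, so the root $w^{-1}\alpha_i$ is positive;
and if $\mu_i=\mu_{i+1}$, we are free to replace $w$ by $s_iw$. Now \eqref{DCF}
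gives $\chi_{s_i\mu}=\CD_i\chi_\mu$. By \eqref{absorb} it follows that
$\CD^{(n)}\chi_\mu$ is unchanged when the entries of $\mu$ are permuted. It also
follows that $\chi_{\mu^-}$ lies in the image of each of $\CD_1,\ldots,\CD_{n-1}$
and hence is symmetric. This proves \eqref{sort}.

Consider the linear map $\tau$ given by
\[
\tau\epsilon_i=\epsilon_{i+1}\quad(i<n),\qquad
\tau\epsilon_n=\epsilon_1-\delta,\qquad \tau\delta=\delta,\qquad
\tau\omega_0=\omega_0+\epsilon_1 .
\]
With the indices of simple roots read modulo $n$, we have
$\tau\alpha_i=\alpha_{i+1}$ and $(\tau\nu,\alpha_{i+1})=(\nu,\alpha_i)$ for all
$\nu$. So $\tau$ preserves dominance and conjugates $s_i,\CD_i$ into
$s_{i+1},\CD_{i+1}$. By \eqref{DCF} it carries the Demazure character attached
to $\widehat\mu$ to the one attached to $\tau\widehat\mu$. For
$\mu'=(\mu_n+1,\mu_1,\ldots,\mu_{n-1})$ we have $N(\mu')=N(\mu)+\mu_n$ and
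$\tau\widehat\mu=\widehat{\mu'}$. Every weight in these characters contains
$\omega_0$ with coefficient $1$, so applying $\pi$ gives \eqref{rot}.
\end{pf}

\begin{te}\label{main} Let $\lambda\in\ZZ^{\ell+1}$ be dominant. Write
$|\lambda|=k(\ell+1)+i$ with $0\leq i\leq\ell$, and put
$\kappa=k\cdot1^{\ell+1}+1^i$. Let $w\in W$ be any element such that
$w(\omega_0+\kappa)$ has finite part $(\lambda_{\ell+1},\ldots,\lambda_1)$. Then
\[
\tPsi_\lambda(z)=q^{\frac12(\lambda,\lambda)-\frac12(\kappa,\kappa)}\;
\pi\big(\ch V_w(\omega_0+\kappa)\big).
\]
\end{te}

\begin{pf}
We have $\omega_0+\kappa=\widehat\kappa+N(\kappa)\delta$, and multiplication by
$e^\delta$ commutes with the operators in \eqref{DCF}. Since
$|\kappa|=|\lambda|$, the right side is $\chi_{\lambda^-}(z)$. Denote it by
$X_\lambda(z)$.

For $1\leq r\leq n$, applying \eqref{rot} $r$ times gives
\[
\chi_{(\lambda_r+1,\ldots,\lambda_1+1,\lambda_n,\ldots,\lambda_{r+1})}(z)=
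q^{\lambda_1+\cdots+\lambda_r}z_1\cdots z_r\,
X_\lambda(z_{r+1},\ldots,z_n,q^{-1}z_1,\ldots,q^{-1}z_r).
\]
The function $X_\lambda$ is symmetric and homogeneous of degree $|\lambda|$.
Hence, by \eqref{sort},
\[
X_{\lambda+1^r}(z)=q^{-\lambda_{r+1}-\cdots-\lambda_n}\,
\CD^{(n)}\big[z_1\cdots z_r\,X_\lambda(z_1,\ldots,z_r,qz_{r+1},\ldots,qz_n)\big].
\]
For partitions with at most $r$ nonzero parts this is the recursion \eqref{col}.
Every partition is built from $0$ by such steps, one for each column, and
$X_0=\tPsi_0=1$. So $X_\lambda=\tPsi_\lambda$ whenever $\lambda_n\geq0$. For
$r=n$ and arbitrary dominant $\lambda$ the last display reads
$X_{\lambda+1^n}=z_1\cdots z_nX_\lambda$. Comparing with \eqref{det}, we get the
equality for all dominant $\lambda$.
\end{pf}

\noindent{\it Example.} Take $\ell=1$ and $\lambda=(1,-1)$, so that $\kappa=0$
and we may take $w=s_1s_0$. Then
\[
\pi\big(\CD_1\CD_0e^{\omega_0}\big)=\CD_1\Big(1+q^{-1}\frac{z_1}{z_2}\Big)
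=1+q^{-1}\Big(\frac{z_1}{z_2}+1+\frac{z_2}{z_1}\Big),\qquad
\tPsi_\lambda=\frac{z_1}{z_2}+1+q+\frac{z_2}{z_1}.
\]
Thus $\tPsi_\lambda$ is $q$ times the specialized character, as Theorem
\ref{main} asserts. The formula printed in \cite[Theorem 3.2]{GLO3}, where our
$\kappa$ is called $\dot\lambda_{k,i}$, has the opposite exponent and would give
the factor $q^{-1}$. This sign is the only difference between the two statements.

\section{$q$-Whittaker function as a Macdonald polynomial}

We finish by recovering the other identification made in \cite{GLO3}. Let
$m_\lambda$ be the monomial symmetric functions. The Macdonald functions
$P_\lambda(q,t)$ are determined by two conditions \cite[VI.4]{Mac}. First,
$P_\lambda-m_\lambda$ is a combination of the $m_\mu$ with $\mu<\lambda$ in the
dominance order. Second, they are orthogonal for the scalar product in which
$\langle1,1\rangle=1$ and multiplication by $p_k$ is adjoint to
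$k\frac{1-q^k}{1-t^k}\,\partial/\partial p_k$. At $t=0$ this product is regular,
and it is positive definite for $0<q<1$. Hence Gram--Schmidt orthogonalization
commutes with setting $t=0$, and $P_\lambda(q,0)$ is determined by the same two
conditions. Below $t=0$.

\begin{te}\label{mac} For every partition $\lambda$ one has
$F_\lambda=P_\lambda(q,0)$.
\end{te}

\begin{pf}
If a pattern contributes the monomial $z^\nu$ to \eqref{GZ}, then
$\nu_1+\cdots+\nu_k=|\lambda^{(k)}|\leq\lambda_1+\cdots+\lambda_k$. Equality for
all $k$ holds only for the pattern $\lambda^{(k)}_i=\lambda_i$, whose coefficient
is $1$. Since Proposition \ref{branch} holds for all large $n$, the $F_\lambda$
satisfy the first condition.

The adjoint of multiplication by $E(-x)$ is
$\exp\big(-\sum_k(1-q^k)x^k\partial/\partial p_k\big)=U(x)$. So the adjoint of
$e_k$ is $e_k^*=(-1)^kU_k$, and it kills $\Lambda_r$ when $k>r$. By \eqref{lead},
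\[
\langle B_rf,g\rangle=\langle f,e_r^*g\rangle\qquad(f\in\Lambda,\ g\in\Lambda_r).
\]
Taking the coefficient of $x^r$ in \eqref{UB}, we find
$e_r^*B_rf=qB_re_r^*f+(1-q)f$ for $f\in\Lambda_r$. If $r\geq1$ and
$g\in\Lambda_{r-1}$, then $e_r^*g=0$, and induction gives
$e_r^*B_r^mg=(1-q^m)B_r^{m-1}g$ for $m\geq1$.

Now let $\lambda\neq\mu$. We may assume that $\lambda$ has exactly $r\geq1$
nonzero parts and $\mu$ has at most $r$. The formulas above and \eqref{F} give
\[
\langle F_\lambda,F_\mu\rangle=\langle F_{\lambda-1^r},e_r^*F_\mu\rangle
=(1-q^{\mu_r})\,\langle F_{\lambda-1^r},F_{\mu-1^r}\rangle,
\]
where the right side is read as zero if $\mu_r=0$. Orthogonality follows by
induction on $|\lambda|+|\mu|$.
\end{pf}

Extend Macdonald polynomials in $n$ variables to all dominant weights by the rule
$P_{\lambda+1^n}=z_1\cdots z_nP_\lambda$. Then Proposition \ref{branch},
\eqref{det} and Theorems \ref{main} and \ref{mac} give the following.

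\begin{cor} In the notation of Theorem \ref{main},
\[
\tPsi_\lambda(z)=P_\lambda(z;q,0)=
q^{\frac12(\lambda,\lambda)-\frac12(\kappa,\kappa)}\;
\pi\big(\ch V_w(\omega_0+\kappa)\big).
\]
\end{cor}

The second equality is the case of Sanderson's theorem on which the proof in
\cite{GLO3} relies.

\begin{thebibliography}{KMOTU}

\bibitem[BMP]{BMP} J.~Blasiak, J.~Morse, A.~Pun, {\it Demazure crystals and the
Schur positivity of Catalan functions}, {\tt arXiv:2007.04952}.

\bibitem[CL]{CL} V.~Chari, S.~Loktev, {\it Weyl, Demazure and fusion modules for
the current algebra of $\mathfrak{sl}_{r+1}$}, Adv. Math. {\bf 207} (2006),
928--960; {\tt arXiv:math/0502165}.

\bibitem[De]{De} M.~Demazure, {\it D\'esingularisation des vari\'et\'es de
Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 7} (1974),
53--88.

\bibitem[DK]{DK} P.~Di Francesco, R.~Kedem, {\it Difference equations for graded
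characters from quantum cluster algebra}, {\tt arXiv:1505.01657}.

\bibitem[G]{G} A.~M.~Garsia, {\it Orthogonality of Milne's polynomials and
raising operators}, Discrete Math. {\bf 99} (1992), 247--264.

\bibitem[GLO1]{GLO1} A.~Gerasimov, D.~Lebedev, S.~Oblezin, {\it On $q$-deformed
$\gl_{\ell+1}$-Whittaker function I}, {\tt arXiv:0803.0145}.

\bibitem[GLO3]{GLO3} A.~Gerasimov, D.~Lebedev, S.~Oblezin, {\it On $q$-deformed
$\gl_{\ell+1}$-Whittaker function III}, {\tt arXiv:0805.3754}.

\bibitem[I]{I} B.~Ion, {\it Nonsymmetric Macdonald polynomials and Demazure
characters}, Duke Math. J. {\bf 116} (2003), 299--318.

\bibitem[J]{J} N.~Jing, {\it Vertex operators and Hall--Littlewood symmetric
functions}, Adv. Math. {\bf 87} (1991), 226--248.

\bibitem[KN]{KN} A.~N.~Kirillov, M.~Noumi, {\it $q$-difference raising operators
for Macdonald polynomials and the integrality of transition coefficients},
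CRM Proc. Lecture Notes {\bf 22} (1999), 227--243.

\bibitem[Kn]{Kn} F.~Knop, {\it Integrality of two variable Kostka functions},
J. Reine Angew. Math. {\bf 482} (1997), 177--189.

\bibitem[Ku]{Ku} S.~Kumar, {\it Demazure character formula in arbitrary
Kac--Moody setting}, Invent. Math. {\bf 89} (1987), 395--423.

\bibitem[KMOTU]{KMOTU} A.~Kuniba, K.~C.~Misra, M.~Okado, T.~Takagi, J.~Uchiyama,
{\it Paths, Demazure crystals, and symmetric functions}, J. Math. Phys. {\bf 41}
(2000), 6477--6486.

\bibitem[Mac]{Mac} I.~G.~Macdonald, {\it Symmetric Functions and Hall
Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[M]{M} O.~Mathieu, {\it Formules de caract\`eres pour les alg\`ebres de
Kac--Moody g\'en\'erales}, Ast\'erisque {\bf 159--160} (1988).

\bibitem[Sa]{Sa} S.~Sahi, {\it Interpolation, integrality, and a generalization
of Macdonald's polynomials}, Int. Math. Res. Notices (1996), no.~10, 457--471.

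\bibitem[San]{San} Y.~Sanderson, {\it On the connection between Macdonald
polynomials and Demazure characters}, J. Algebraic Combin. {\bf 11} (2000),
269--275.

\bibitem[SZ]{SZ} M.~Shimozono, M.~Zabrocki, {\it Hall--Littlewood vertex
operators and generalized Kostka polynomials}, {\tt arXiv:math/0001168}.

\bibitem[T]{T} H.~Tamvakis, {\it Giambelli, Pieri, and tableau formulas via
raising operators}, {\tt arXiv:0812.0639}.

\end{thebibliography}
\end{document}
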